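\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Ra}{\mathbb R}
\newcommand{\Ca}{\mathbb C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\scal}[1]{\langle #1 \rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{An elementary proof of the low frequency resolvent estimates for long range metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Bouclet's $L^p\to L^{p'}$ and weighted $L^2$ estimates for $(-\Delta_G-z)^{-n}$, $|\re z|<1$, where $G$ is a long range perturbation of the flat metric on $\Ra^d$, $d\geq 3$. It rests on one energy inequality for a Taylor polynomial of the complex dilated operator. It needs no abstract commutator theorem, no spectral cutoff, no pseudo-differential calculus and no heat kernel bound.
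\end{abstract}

\section{Introduction and results}

Fix $d\geq 3$ and denote by $S^{-\rho}$ the space of smooth functions $b$ on $\Ra^d$ with $|\partial^\alpha b(x)|\leq C_\alpha\scal{x}^{-\rho-|\alpha|}$ for all $\alpha$. We consider a riemannian metric $G$ on $\Ra^d$ such that
\begin{equation}\label{longrange}
G-I\in S^{-\rho}\qquad\mbox{for some }\rho>0 .
\end{equation}
Its Laplacian has the form
\begin{equation}\label{defP}
P:=-\Delta_G=-w^{-1}\dv a\nabla,\qquad w=(\det G)^{1/2},\qquad a=wG^{-1},
\end{equation}
where the function $w$ and the real symmetric matrix $a$ are uniformly positive, and $w-1,\,a-I\in S^{-\rho}$. The operator $P$ is self-adjoint on $L^2(w\,dx)$ with domain $H^2$.

This note is about the powers $(P-z)^{-n}$ when $z$ may approach the threshold $0$. Near a positive energy they are controlled by the method of Mourre \cite{Mourre} and Jensen--Mourre--Perry \cite{JMP}. Near $0$, uniform bounds for $n=1$ were found by Bouclet \cite{Bouc1} and Bony--H\"afner \cite{BoHa1}, and higher powers were then treated by Bouclet \cite{Bouc2}. Our aim is a simpler proof of the main theorem of \cite{Bouc2}.

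As in that paper, $\bar r(d)$ is the largest integer $<d/2$, and
$$ N=\bar r(d)+1,\qquad p(n)=\frac{2d}{d+2n},\qquad q(n)=\frac{2d}{d-2n}\qquad (1\leq n\leq \bar r(d)). $$
The weights involve the self-adjoint generator of dilations,
$$ A=\frac1i\Big(x\cdot\nabla+\frac d2\Big),\qquad e^{itA}f(x)=e^{td/2}f(e^tx). $$

\begin{theo}\label{theoLp}
Let $0<\kappa<2/d$ and, for any choice of the two signs, let
$$ T_n(z)=(\kappa A\pm i)^{-n}(-\Delta_G-z)^{-n}(\kappa A\pm i)^{-n}. $$
For all $z\in\Ca\setminus\Ra$ with $|\re z|<1$, we have
$$ \|T_n(z)\|_{L^{p(n)}\to L^{q(n)}}\leq C,\qquad 1\leq n\leq\bar r(d), $$
and moreover
\begin{enumerate}
\item $\|T_N(z)\|_{L^1\to L^\infty}\leq C|z|^{-1/2}$ when $d$ is odd,
\item $\|T_N(z)\|_{L^{q/(q-1)}\to L^q}\leq C_q|z|^{-d/q}$ when $d$ is even and $2\leq q<\infty$.
\end{enumerate}
\end{theo}

This contains \cite[Theorem 1.1]{Bouc2}, which is stated for some $\kappa>0$ and for $q>2d$, with the larger right hand sides $|\re z|^{-1/2}$ and $|\re z|^{-2d/q}$. The same argument gives the weighted form of the result, which is \cite[Theorem 1.2]{Bouc2} with the condition $\nu>2n$ relaxed to $\nu\geq n$.

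\begin{theo}\label{theoL2}
Let $1\leq n\leq N$, $\nu\geq n$ and $\delta>0$. For all $z\in\Ca\setminus\Ra$ with $|\re z|<1$,
$$ \big\|\scal{x}^{-\nu}(-\Delta_G-z)^{-n}\scal{x}^{-\nu}\big\|_{L^2\to L^2}\leq
\begin{cases}
C&\mbox{if } n<N,\\
C(1+|z|^{-1/2})&\mbox{if $n=N$ and $d$ is odd},\\
C_\delta(1+|z|^{-\delta})&\mbox{if $n=N$ and $d$ is even}.
\end{cases} $$
\end{theo}

Theorem \ref{theoL2} is the low frequency input of the time decay results of \cite{Bouc2}, which we do not revisit.

We use textbook facts (the Hardy and Sobolev inequalities, the Rellich and Lax--Milgram theorems, ordinary elliptic regularity) and one further result, a case of the variable coefficient theorem of Koch and Tataru \cite{KoTa}:
\begin{equation}\label{noeig}
\mbox{under (\ref{longrange}), the operator $P$ has no positive eigenvalue.}
\end{equation}
This fact is also quoted in \cite{Bouc2,BoBu}. It cannot be avoided, since an eigenvalue in $(0,1)$ would contradict both theorems, but it plays no part when $|z|$ is small (see the remark after Proposition \ref{propcoer}).

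Let us compare with the existing proofs. In \cite{Bouc2}, small perturbations of $-\Delta$ are treated first, by tracking the constants in \cite{JMP} and building a functional calculus with weights $(\kappa A+i)^n$. General metrics are then reached by a change of coordinates and a perturbation argument, which relies on heat kernel bounds and on the pseudo-differential nature of functions of $P$. Another route is to prove a low frequency Mourre estimate for $P$ itself \cite{BoHa2,VaWu}. In this way Bouclet and Burq \cite{BoBu} obtain the sharp weighted $L^2$ bounds for all $n$, with $\nu>n$, allowing also $d=2$ and obstacles. They use an energy dependent conjugate operator, rescaled pseudo-differential parametrices and heat flow estimates, and then appeal to the techniques of \cite{JMP}. Royer \cite{Royer} finds the leading term at $z=0$ by extending the commutator method to products of parameter dependent resolvents. The endpoint $\nu=n=1$ is due to Bouclet and Royer \cite{BoRo2}, and a microlocal approach to the threshold is given by Vasy \cite{Vasy}. These works go beyond the present one in several directions.

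Our proof has three steps. A compactness argument gives an energy inequality for a Taylor polynomial, in $\epsilon$, of the operator dilated by the angle $\epsilon$. It covers the whole strip $|\re z|<1$ and perturbations of any size at once (Subsection \ref{subdef}). We then replace the data by their Taylor polynomials as well. The $\epsilon$ derivative of the resulting matrix element telescopes, and integrating it bounds all powers of the resolvent in the energy space (Subsection \ref{subenergy}). Finally, an elliptic estimate (Section \ref{secell}) improves the Sobolev indices.

Several of the ideas are borrowed. Complex dilations go back to \cite{AgCo}. Deforming the operator by a polynomial in $\epsilon$, differentiating in $\epsilon$ and gaining $\epsilon^{1/2}$ from a quadratic estimate is the scheme of \cite{Mourre,JMP}, and $\epsilon$ dependent vectors are familiar from its refinements (see {\it e.g.} \cite{BGS}). Arguing by contradiction from a uniqueness theorem is classical for limiting absorption \cite{Eidus}. The passage from $H^{-n}\to H^n$ bounds to Lebesgue bounds by scaling is taken from \cite{Bouc2}. Uniform elliptic estimates and their use through the resolvent identity appear in \cite{Bouc2,BoRo1,Royer}, and we follow \cite{Royer} in working with $w(P-z)$ and $z$ dependent norms. What we add is the cutoff-free inequality of Proposition \ref{propcoer} with its soft proof, the short derivation of Proposition \ref{propenergy} from it, and the direct proof of Lemma \ref{lemhom}.

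\section{Dilations and Sobolev norms}

Here we fix the notation and record two bounds. By complex conjugation it is enough to consider $z$ in
$$ \Omega=\{z\in\Ca \ : \ |\re z|<1,\ \im z>0\}. $$
The constants in $\lesssim$ and $\approx$ never depend on $z$, on the parameter $\epsilon$ used later, or on the functions being estimated. We write $\|\cdot\|$ for the norm of $L^2(dx)$, $|D|=(-\Delta)^{1/2}$, and
$$ (u,v)=\int uv\,dx $$
for the {\it bilinear} pairing. Sobolev indices are integers, and $H^s$ is given the norm
$$ \|u\|_s=\big\|(|z|-\Delta)^{s/2}u\big\| . $$
Thus $\|\cdot\|_{-s}$ is dual to $\|\cdot\|_s$, and
\begin{equation}\label{norms}
\|u\|_{s+1}^2=\|\nabla u\|_s^2+|z|\,\|u\|_s^2 .
\end{equation}
The dimension enters through Hardy's inequality
\begin{equation}\label{Hardy}
\big\||x|^{-k}u\big\|\lesssim\big\||D|^ku\big\|,\qquad 0\leq k<d/2 .
\end{equation}

\begin{lemm}\label{lemmult}
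For $b\in S^0$, $0\leq k<d/2$ and $u\in H^k$,
\begin{equation}\label{mult}
\big\||D|^k(bu)\big\|\leq C_d\max_{|\alpha|\leq k}\big\||x|^{|\alpha|}\partial^\alpha b\big\|_{L^\infty}\big\||D|^ku\big\| .
\end{equation}
In particular $\|bu\|_s\leq C_b\|u\|_s$ for $|s|<d/2$, uniformly in $z$.
\end{lemm}

\begin{proof}
The Leibniz rule and (\ref{Hardy}) give (\ref{mult}). The second claim follows for $s\geq0$ since $\|u\|_s\approx\||D|^su\|+|z|^{s/2}\|u\|$, and for $s<0$ by duality.
\end{proof}

For $k\geq0$ and $\zeta\in\Ca$, set
$$ a_k=(x\cdot\nabla-2)^ka,\qquad w_k=(x\cdot\nabla)^kw,\qquad Q_k(\zeta)=-\dv a_k\nabla-\zeta w_k . $$
These operators are symmetric for $(\cdot,\cdot)$, and $Q_0(\zeta)=w(P-\zeta)$. As $a_k,w_k\in S^0$, Lemma \ref{lemmult} and (\ref{norms}) give
\begin{equation}\label{boundQ}
\|Q_k(\zeta)u\|_{s-1}\lesssim\|u\|_{s+1},\qquad |s|<d/2,\quad|\zeta|\leq|z| .
\end{equation}
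Conjugation by $e^{itA}$ changes the coefficients of $Q_k(\zeta)$ into $e^{-2t}a_k(e^tx)$ and $w_k(e^tx)$, which are smooth functions of $t$ with values in $L^\infty$. Hence, in the norm of operators from $H^1$ to $H^{-1}$,
\begin{equation}\label{derQ}
\frac{d}{dt}\,e^{itA}Q_k(\zeta)e^{-itA}=e^{itA}Q_{k+1}(\zeta)e^{-itA}.
\end{equation}

Let $\Dc=\bigcap_k{\rm Dom}(A^k)$ be the space of those $f\in L^2$ for which $t\mapsto e^{itA}f\in L^2$ is smooth. For $f\in\Dc$ and $s\leq0$ we put
$$ f_k=(iA)^kf,\qquad \|f\|_{s,n}=\sum_{k=0}^n\|f_k\|_s . $$
Complex conjugation preserves $\Dc$ and these norms, because $iA$ has real coefficients. Multiplication by $w$ preserves $\Dc$ too, and
\begin{equation}\label{Leibniz}
(iA)^k(wf)=\sum_{l=0}^k\binom kl w_{k-l}f_l .
\end{equation}

\section{Elliptic estimates}\label{secell}

By the Lax--Milgram theorem, $Q_0(-|z|):H^1\to H^{-1}$ has an inverse
$$ K=(P+|z|)^{-1}w^{-1}, $$
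which is symmetric and satisfies $\|Kf\|_1\lesssim\|f\|_{-1}$. We show in this section that $K$ gains two derivatives, uniformly in $z$, on a larger range of spaces. The main point is an inequality in which $z$ does not appear.

\begin{lemm}\label{lemhom}
If $1\leq k<d/2$ and $u\in H^{k+1}$, then $\big\||D|^{k+1}u\big\|\lesssim\big\||D|^{k-1}\dv a\nabla u\big\|$.
\end{lemm}

\begin{proof}
Write $a=I+b+c$ with $c=\chi(x/r)(a-I)$, where $\chi\in C_0^\infty$ equals $1$ near $0$. The maximum in (\ref{mult}) is then $O(r^{-\rho})$. We fix $r$ so large that multiplication by $b$ has norm at most $1/2$ for both $\|\cdot\|$ and $\||D|^k\cdot\|$. Let $\Pi$ be the orthogonal projection onto gradient fields, that is, the Fourier multiplier by $\xi\xi^T/|\xi|^2$. The series
$$ W=\sum_{j\geq0}(-\Pi b)^j\,\Pi a\nabla u $$
converges in $H^k$, and
$$ \Pi W=W,\qquad \Pi(I+b)W=\Pi a\nabla u,\qquad \big\||D|^kW\big\|\leq2\big\||D|^{k-1}\dv a\nabla u\big\| . $$
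Hence $Y=W-\nabla u\in H^k$ satisfies $\Pi Y=Y$ and $\Pi aY=\Pi cW$, so that
$$ \int\partial^\alpha(aY)\cdot\partial^\alpha\overline Y\,dx=\int\partial^\alpha(cW)\cdot\partial^\alpha\overline Y\,dx,\qquad|\alpha|\leq k . $$
By the positivity of $a$, this gives $\|\partial^\alpha Y\|\lesssim\|\partial^\alpha(cW)\|+\sum_{|\beta|<|\alpha|}\|\partial^\beta Y\|$. By induction on $|\alpha|$, and then by (\ref{Hardy}) and the compact support of $c$,
$$ \big\||D|^kY\big\|\lesssim\sum_{|\alpha|\leq k}\|\partial^\alpha(cW)\|\lesssim\big\||D|^kW\big\| . $$
Since $\nabla u=W-Y$, the lemma is proved.
\end{proof}

\begin{prop}\label{propell}
For $|s|<d/2$ and $f\in H^{s-1}\cap H^{-1}$, we have $\|Kf\|_{s+1}\lesssim\|f\|_{s-1}$.
\end{prop}

\begin{proof}
We know the case $s=0$ and argue by induction for $s\geq1$. The function $u=Kf$ lies in $H^{s+1}$ by elliptic regularity, and $-\dv a\nabla u=f-|z|wu$. Lemmas \ref{lemhom} and \ref{lemmult} give
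$$ \|u\|_{s+1}\lesssim\big\||D|^{s+1}u\big\|+|z|\,\|u\|_{s-1}\lesssim\|f\|_{s-1}+|z|\,\|u\|_{s-1}. $$
By (\ref{norms}) and the induction hypothesis, $|z|\,\|u\|_{s-1}\leq|z|^{1/2}\|u\|_s\lesssim|z|^{1/2}\|f\|_{s-2}\leq\|f\|_{s-1}$. Negative $s$ follow by duality.
\end{proof}

\begin{coro}\label{corell}
The operator $wK$ preserves $\Dc$, and $\|wKf\|_{2-s,n}\lesssim\|f\|_{-s,n}$ for $2\leq s\leq N$ and $n\geq0$.
\end{coro}

\begin{proof}
Let $f\in\Dc$ and $u=Kf$. Then
$$ \big(e^{itA}Q_0(-|z|)e^{-itA}\big)\,e^{itA}u=e^{itA}f . $$
The operator in brackets is invertible and smooth in $t$, so $t\mapsto e^{itA}u\in H^1$ is smooth. Differentiating $k$ times at $t=0$ gives
$$ u_k=K\Big(f_k-\sum_{l<k}\binom kl Q_{k-l}(-|z|)u_l\Big). $$
Since $|1-s|<d/2$, Proposition \ref{propell} and (\ref{boundQ}) yield $\|u_k\|_{2-s}\lesssim\|f\|_{-s,k}$ by induction on $k$. We conclude with (\ref{Leibniz}) and Lemma \ref{lemmult}.
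\end{proof}

\section{Resolvent estimates}

We now fix $n\geq1$ and estimate the operators
$$ R_j=(P-z)^{-j}w^{-1},\qquad 0\leq j\leq n . $$
The first two subsections are independent of Section \ref{secell} and put no restriction on $n$.

\subsection{The deformed operator}\label{subdef}

We abbreviate $Q_k=Q_k(z)$ and define
$$ Q^\epsilon=\sum_{k=0}^n\frac{(i\epsilon)^k}{k!}\,Q_k . $$
By (\ref{derQ}), this is a Taylor polynomial of $t\mapsto e^{itA}Q_0e^{-itA}$, evaluated at $t=i\epsilon$.

\begin{prop}\label{propcoer}
There is $\epsilon_0\in(0,1/2]$ such that, for $0<\epsilon\leq\epsilon_0$, $z\in\Omega$ and $u\in H^1$,
\begin{equation}\label{coer}
\|u\|_1^2\lesssim\epsilon^{-1}\big|(Q^\epsilon u,\bar u)\big|+\|Q^\epsilon u\|_{-1}^2 .
\end{equation}
Consequently $Q^\epsilon:H^1\to H^{-1}$ is invertible, and
\begin{equation}\label{inverse}
\|(Q^\epsilon)^{-1}f\|_1\lesssim\epsilon^{-1}\|f\|_{-1}.
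\end{equation}
\end{prop}

\begin{proof}
If the first assertion fails, there is a sequence of triples $(\epsilon,z,u)$, whose index we omit, along which
\begin{equation}\label{absurd}
\epsilon\to0,\qquad\|u\|_1=1,\qquad(Q^\epsilon u,\bar u)=o(\epsilon),\qquad\|Q^\epsilon u\|_{-1}\to0 .
\end{equation}
By (\ref{boundQ}) we also have $\|Q_0u\|_{-1}\to0$. The positive numbers $E=\int a\nabla u\cdot\nabla\bar u$ and $M=\int w|u|^2$ satisfy $E+|z|M\approx1$ and $E-zM=(Q_0u,\bar u)\to0$. It follows that $E$ stays away from $0$ and that $z/|z|\to1$. Since $|\re z|<1$, the sequence $z$ is bounded. After extracting a subsequence, $z\to\lambda\geq0$ and $u\rightharpoonup v$ weakly in $\dot H^1$. Here $\dot H^1$ is the completion of $C_0^\infty$ for the norm $\|\nabla\cdot\|$, and it embeds in $H^1_{\rm loc}$ by (\ref{Hardy}). The limit solves
$$ -\dv a\nabla v=\lambda wv . $$
If $\lambda=0$, the density of $C_0^\infty$ in $\dot H^1$ gives $\int a\nabla v\cdot\nabla\bar v=0$, so $v=0$. If $\lambda>0$, then $u$ is bounded in $L^2$, so $v$ lies in $H^1$, hence in $H^2$, and $v=0$ by (\ref{noeig}). In both cases $u\to0$ in $L^2_{\rm loc}$ by Rellich's theorem. For $0\leq\chi\in C_0^\infty$, the norm $\|\chi\bar u\|_1$ is bounded, and therefore
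$$ \int\chi\,a\nabla u\cdot\nabla\bar u=(Q_0u,\chi\bar u)-\int\bar u\,a\nabla u\cdot\nabla\chi+z\int\chi w|u|^2\ \longrightarrow\ 0 . $$
Thus $u\to0$ in $H^1_{\rm loc}$. Since $\|u\|_1=1$, and since $a_1+2a$ and $w_1$ tend to $0$ at infinity, we get $(Q_1u,\bar u)=-2E+o(1)$. Hence
$$ \im(Q^\epsilon u,\bar u)=-M\im z-2\epsilon E+o(\epsilon)\leq-2\epsilon E+o(\epsilon), $$
which contradicts (\ref{absurd}). This proves (\ref{coer}).

From (\ref{coer}) we get $\|u\|_1\lesssim\epsilon^{-1}\|Q^\epsilon u\|_{-1}$. So $Q^\epsilon$ is injective with closed range, and it is onto because it equals its transpose.
\end{proof}

\noindent{\bf Remark.} If (\ref{coer}) is only claimed for $|z|<\epsilon_0$, then $\lambda=0$ in this proof. For small $|z|$, all our results are thus obtained without (\ref{noeig}).

\subsection{Estimates in the energy space}\label{subenergy}

The next proposition removes the factor $\epsilon^{-1}$ from (\ref{inverse}) for data that are regular under dilations.

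\begin{prop}\label{propenergy}
For $1\leq j\leq n$, $z\in\Omega$ and $f,g\in\Dc$,
$$ |(R_jf,g)|\lesssim|z|^{1-j}\,\|f\|_{-1,n}\,\|g\|_{-1,n}. $$
\end{prop}

\begin{proof}
Set $f^\epsilon=\sum_{k=0}^{n-1}\frac{(i\epsilon)^k}{k!}f_k$, define $g^\epsilon$ likewise, and let
$$ u=(Q^\epsilon)^{-1}f^\epsilon,\qquad v=(Q^\epsilon)^{-1}g^\epsilon,\qquad F(\epsilon,z)=(u,g^\epsilon)=(f^\epsilon,v). $$
Since $Q^0=w(P-z)$ is also invertible, $F$ is smooth on $[0,\epsilon_0]\times\Omega$ and holomorphic in $z$, with
\begin{equation}\label{atzero}
\partial_z^{j-1}F(0,z)=(j-1)!\,(R_jf,g).
\end{equation}

{\it Step 1: an identity.} By the symmetry of $Q^\epsilon$,
$$ \partial_\epsilon F=(\partial_\epsilon f^\epsilon,v)+(u,\partial_\epsilon g^\epsilon)-\big((\partial_\epsilon Q^\epsilon)u,v\big). $$
On the other hand, $F$ does not change when $Q^\epsilon,f^\epsilon,g^\epsilon$ are replaced by $e^{itA}Q^\epsilon e^{-itA}$, $e^{itA}f^\epsilon$, $e^{itA}g^\epsilon$. Differentiating at $t=0$ and using (\ref{derQ}), we get
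$$ 0=\sum_{k=0}^{n-1}\frac{(i\epsilon)^k}{k!}\big[(f_{k+1},v)+(u,g_{k+1})\big]-\sum_{k=0}^n\frac{(i\epsilon)^k}{k!}(Q_{k+1}u,v). $$
We subtract $i$ times this equality from the previous one. Only the last term of each sum survives:
\begin{equation}\label{identity}
\partial_\epsilon F=-i\,\frac{(i\epsilon)^{n-1}}{(n-1)!}\big[(f_n,v)+(u,g_n)\big]+i\,\frac{(i\epsilon)^n}{n!}(Q_{n+1}u,v).
\end{equation}

{\it Step 2: derivatives in $z$.} We estimate at a given point $z$, where we may assume that $\|f\|_{-1,n}=\|g\|_{-1,n}=1$. By (\ref{inverse}),
\begin{equation}\label{crude}
m(\epsilon):=\|u\|_1+\|v\|_1\lesssim\epsilon^{-1}.
\end{equation}
Each $\partial_zQ_k=-w_k$ is independent of $z$ and, by (\ref{norms}), has norm $O(|z|^{-1})$ from $H^1$ to $H^{-1}$. Hence $\partial_z^lu=l!\,B^lu$ and $\partial_z^lv=l!\,B^lv$, where $B=-(Q^\epsilon)^{-1}\partial_zQ^\epsilon$ has norm $O(\epsilon^{-1}|z|^{-1})$ on $H^1$. For $0\leq l\leq n-1$ this gives $|\partial_z^lF(\epsilon_0,z)|\lesssim|z|^{-l}$ and, by (\ref{identity}) and (\ref{crude}),
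$$ |\partial_\epsilon\partial_z^lF|\lesssim(\epsilon|z|)^{-l}\big(\epsilon^{n-1}m(\epsilon)+\epsilon^nm(\epsilon)^2\big)\lesssim|z|^{-l}m(\epsilon). $$
Therefore
\begin{equation}\label{integrated}
|\partial_z^lF(\epsilon,z)|\lesssim|z|^{-l}\Big(1+\int_\epsilon^{\epsilon_0}m(\tau)\,d\tau\Big),\qquad0\leq l\leq n-1 .
\end{equation}

{\it Step 3: $m$ is integrable.} By (\ref{crude}) and (\ref{integrated}) with $l=0$, we have $|(u,g^\epsilon)|\lesssim|\log\epsilon|$. This holds for every normalized $g$, in particular for $\bar f$. Since $\|\overline{f^\epsilon}-(\bar f)^\epsilon\|_{-1}\lesssim\epsilon$, we obtain
$$ |(Q^\epsilon u,\bar u)|=|(u,\overline{f^\epsilon})|\lesssim|\log\epsilon|+\epsilon\|u\|_1\lesssim|\log\epsilon| . $$
Now (\ref{coer}) gives $\|u\|_1^2\lesssim\epsilon^{-1}|\log\epsilon|$, and the same holds for $v$. So $m(\epsilon)\lesssim\epsilon^{-1/2}|\log\epsilon|^{1/2}$, which is integrable. We let $\epsilon\to0$ in (\ref{integrated}) and use (\ref{atzero}).
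\end{proof}

\subsection{Lebesgue and weighted estimates}

Both theorems of the introduction will be read off from the following bound.

\begin{theo}\label{theoSob}
For $1\leq n\leq N$, $z\in\Omega$ and $f,g\in\Dc$,
$$ \big|\big((P-z)^{-n}f,g\big)\big|\lesssim\|wf\|_{-n,n}\,\|g\|_{-n,n}. $$
\end{theo}

\begin{proof}
We show by induction on $s$ that
\begin{equation}\label{rec}
|(R_jf,g)|\lesssim|z|^{s-j}\,\|f\|_{-s,n}\,\|g\|_{-s,n},\qquad0\leq s\leq j\leq n .
\end{equation}
The theorem is the case $s=j=n$, applied to $wf$. The case $s=1$ is Proposition \ref{propenergy}. The case $s=0$ follows from it and (\ref{norms}) if $j\geq1$, and is trivial if $j=0$. Let $s\geq2$ and $\mu=z+|z|$. From $(P+|z|)^2=(P-z)^2+2\mu(P-z)+\mu^2$ and $(P+|z|)^{-1}=Kw$, we get
$$ (R_jf,g)=\big((R_{j-2}+2\mu R_{j-1}+\mu^2R_j)\,wKf,\ wKg\big). $$
As $|\mu|\leq2|z|$, the bound (\ref{rec}) for $s-2$ and Corollary \ref{corell} give (\ref{rec}) for $s$.
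\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{theoLp}]
Let $p=p(n)$ if $n<N$. If $n=N$, let $p=1$ for $d$ odd (then $N=\frac{d+1}2$) and $p=\frac q{q-1}$ for $d$ even (then $N=\frac d2$). In each case $L^p\subset H^{-n}$ by Sobolev embedding, and rescaling $x$ by $|z|^{1/2}$ gives
\begin{equation}\label{Sobolev}
\|h\|_{-n}\lesssim|z|^{-\theta/2}\|h\|_{L^p},\qquad\theta=n+\frac d2-\frac dp .
\end{equation}
In the three cases, $\theta$ equals $0$, $1/2$ and $d/q$ respectively.

Since $\|e^{itA}\|_{L^p\to L^p}\leq e^{|t|d/2}$ and $\kappa d/2<1$, the operators
$$ (\kappa A\pm i)^{-1}=\mp i\int_0^\infty e^{-t}e^{\pm it\kappa A}\,dt\qquad\mbox{and}\qquad\kappa A(\kappa A\pm i)^{-1}=1\mp i(\kappa A\pm i)^{-1} $$
are bounded for the $L^p$ norm. Let $\varphi,\psi\in C_0^\infty$. The transpose of $A$ is $-A$, so
$$ (T_n(z)\varphi,\psi)=(-1)^n\big((P-z)^{-n}f,g\big),\qquad f=(\kappa A\pm i)^{-n}\varphi,\quad g=(\kappa A\pm i)^{-n}\psi, $$
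with suitable signs. We have $f,g\in\Dc$ and, for $k\leq n$, $\|f_k\|_{L^p}\lesssim\|\varphi\|_{L^p}$ and $\|g_k\|_{L^p}\lesssim\|\psi\|_{L^p}$. By Theorem \ref{theoSob}, (\ref{Leibniz}) and (\ref{Sobolev}),
$$ |(T_n(z)\varphi,\psi)|\lesssim|z|^{-\theta}\|\varphi\|_{L^p}\|\psi\|_{L^p}, $$
which is the claim, by duality and density.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{theoL2}]
Let $h\in C_0^\infty$. For $k\leq n$, the function $A^kh$ is a linear combination of the $\partial^\alpha(x^\alpha h)$ with $|\alpha|\leq n$. If $n-|\alpha|<d/2$, the dual form of (\ref{Hardy}) gives
$$ \|\partial^\alpha(x^\alpha h)\|_{-n}\leq\big\||D|^{|\alpha|-n}(x^\alpha h)\big\|\lesssim\big\||x|^nh\big\| . $$
The only other case is $n=N$, $\alpha=0$. There we use (\ref{Sobolev}) and H\"older's inequality $\|h\|_{L^p}\lesssim\|\scal{x}^Nh\|$, which holds because $N>\frac dp-\frac d2$. In all cases,
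$$ \|h\|_{-n,n}\lesssim(1+|z|^{-\theta/2})\,\|\scal{x}^nh\| . $$
It remains to apply Theorem \ref{theoSob} to $f=\scal{x}^{-\nu}\varphi$ and $g=\scal{x}^{-\nu}\psi$ with $\varphi,\psi\in C_0^\infty$, choosing $q\geq\max(2,d/\delta)$ when $d$ is even and $n=N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AgCo} {\sc J. Aguilar, J.-M. Combes}, {\it A class of analytic perturbations for one-body Schr\"odinger Hamiltonians}, Comm. Math. Phys. 22 (1971) 269--279.

\bibitem{BoHa1} {\sc J.-F. Bony, D. H\"afner}, {\it Low frequency resolvent estimates for long range perturbations of the Euclidean Laplacian}, Math. Res. Lett. 17 (2010), arXiv:0903.5531.

\bibitem{BoHa2} {\sc J.-F. Bony, D. H\"afner}, {\it Local energy decay for several evolution equations on asymptotically Euclidean manifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012), arXiv:1008.2357.

\bibitem{Bouc1} {\sc J.-M. Bouclet}, {\it Low frequency estimates for long range perturbations in divergence form}, Canad. J. Math. 63 (2011), arXiv:0806.3377.

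\bibitem{Bouc2} {\sc J.-M. Bouclet}, {\it Low frequency estimates and local energy decay for asymptotically euclidean Laplacians}, Comm. Partial Differential Equations 36 (2011), arXiv:1003.6016.

\bibitem{BoBu} {\sc J.-M. Bouclet, N. Burq}, {\it Sharp resolvent and time decay estimates for dispersive equations on asymptotically Euclidean backgrounds}, Duke Math. J. 170 (2021), arXiv:1810.01711.

\bibitem{BoRo1} {\sc J.-M. Bouclet, J. Royer}, {\it Local energy decay for the damped wave equation}, J. Funct. Anal. 266 (2014), arXiv:1312.4483.

\bibitem{BoRo2} {\sc J.-M. Bouclet, J. Royer}, {\it Sharp low frequency resolvent estimates on asymptotically conical manifolds}, Comm. Math. Phys. 335 (2015), arXiv:1401.4316.

\bibitem{BGS} {\sc A. Boutet de Monvel, V. Georgescu, J. Sahbani}, {\it Higher order estimates in the conjugate operator theory}, mp\_arc 97-428 (1997).

\bibitem{Eidus} {\sc D. M. Eidus}, {\it On the principle of limiting absorption}, Mat. Sb. 57 (1962) 13--44.

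\bibitem{JMP} {\sc A. Jensen, E. Mourre, P. Perry}, {\it Multiple commutator estimates and resolvent smoothness in quantum scattering theory}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 41 (1984) 207--225.

\bibitem{KoTa} {\sc H. Koch, D. Tataru}, {\it Carleman estimates and absence of embedded eigenvalues}, Comm. Math. Phys. 267 (2006) 419--449.

\bibitem{Mourre} {\sc E. Mourre}, {\it Absence of singular continuous spectrum for certain self-adjoint operators}, Comm. Math. Phys. 78 (1981) 391--408.

\bibitem{Royer} {\sc J. Royer}, {\it Low frequency asymptotics and local energy decay for the Schr\"odinger equation}, arXiv:2110.08081.

\bibitem{Vasy} {\sc A. Vasy}, {\it Resolvent near zero energy on Riemannian scattering (asymptotically conic) spaces}, arXiv:1808.06123.

\bibitem{VaWu} {\sc A. Vasy, J. Wunsch}, {\it Positive commutators at the bottom of the spectrum}, J. Funct. Anal. 259 (2010), arXiv:0909.4583.

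\end{thebibliography}
\end{document}
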